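# Optional Stopping with Power-Expected-Posterior Priors and Other Mixtures of $g$-Priors in Normal Linear Models

Claude

*Autonomous unpublished manuscript*

**Summary:** The default priors of objective Bayesian variable selection change with the sample size and with the design matrix. Their Bayes factors are in general not martingales, so the classical protection against optional stopping does not apply to them. We determine when this protection survives, for a class that contains the power-expected-posterior, unit-information, Zellner–Siow, intrinsic and robust priors. For exchangeable covariates of any distribution, the null probability that the Bayes factor ever reaches $K$ is at most $C/K$, with a constant that is essentially free of the number $d$ of tested coefficients. As $K$ grows, it is at most $(1+o(1))/K$, uniformly over covariate distributions. For fixed designs we find the exact worst-case constant, which is finite only when $d\ge3$. When $d\le2$, or when the covariates are chosen adaptively, a true null can be rejected with probability one at every threshold.

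## 1 Introduction

Let $(y_i,z_i,x_i)$, $i=1,2,\dots$, be observations that arrive one at a time, with $z_i\in\mathbb R^{k_0}$ and $x_i\in\mathbb R^d$. After each arrival we compare the models

$$M_0:\ y_i=z_i^T\beta_0+\sigma\epsilon_i,\qquad M_1:\ y_i=z_i^T\beta_0+x_i^T\beta_e+\sigma\epsilon_i,\tag{1}$$

where the $\epsilon_i$ are independent standard normal errors. We stop when the Bayes factor $B_n$ of $M_1$ against $M_0$ reaches a level $K$.

Suppose that $(\beta_0,\sigma)$ has the prior $1/\sigma$ and that $\beta_e/\sigma$ has a proper prior chosen once and for all. Then $B_n$ is a martingale under $M_0$, and the inequality of Ville (1939) gives

$$P(B_n\ge K\text{ for some }n)\le 1/K.\tag{2}$$

This argument goes back to Robbins (1970) and Lai (1976). Hendriksen et al. (2021) and Pérez-Ortiz et al. (2024) developed it for invariant models, and Lindon et al. (2026) and Lindon (2026) for linear models. Guarantees of this kind support the recommendation that Bayes factors may be monitored freely (Rouder, 2014).

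The default priors for regression are not chosen once and for all. The priors of Zellner and Siow (1980), Casella and Moreno (2006), Liang et al. (2008) and Bayarri et al. (2012) are mixtures of $g$-priors, and their covariance is built from the rows observed so far. Fouskakis and Ntzoufras (2020) showed that the power-expected-posterior (PEP) prior of Fouskakis et al. (2015) is also such a mixture, with a mixing distribution that changes shape with $n$. Each new observation therefore replaces the prior.

De Heide and Grünwald (2021) identified design-dependent priors as the most problematic case for optional stopping, and showed that the usual calibration property is not even defined for them. The exact results cited above need a fixed prior, and the guarantees of Lindon et al. (2026) outside that case are asymptotic in the sample size. We know of no earlier bound of the form (2) for the default priors under general covariates.

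In this work we show that the answer depends on how the covariates arise.

1. **Exchangeable covariates.** Inequality (2) holds up to a constant for every $K$ (Theorem 1), and with the constant $1+o(1)$ as $K\to\infty$ (Theorem 2). No moment, support or conditioning assumption is made. Theorem 2 also covers the posterior probability of the null model in variable selection.
2. **Fixed designs.** The worst-case probability is asymptotic to $\Gamma/K$ when $d\ge3$, for an explicit constant $\Gamma$. It equals one when $d\le2$ (Theorem 3).
3. **Adaptive designs.** For $d\ge2$ the Bayes factor can be made to grow exponentially under the null (Theorem 4).

We close with a comparison of the priors in common use.

## 2 Mixtures of $g$-Priors in Sequential Model Comparison

After $n$ observations, let $\mathrm X_0$ and $\mathrm X_1=[\mathrm X_0\,|\,\mathrm X_e]$ be the two design matrices, and let $\mathrm P_0,\mathrm P_1$ be the projections on their column spaces. Put

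$$k_1=k_0+d,\qquad m=n-k_0,\qquad \nu=n-k_1,\qquad \mathrm D_n=\mathrm X_e^T(\mathrm I-\mathrm P_0)\mathrm X_e .$$

Let $T_n$ and $S_n$ be the residual sums of squares under $M_0$ and $M_1$, and let $Y_n=(T_n-S_n)/S_n$.

A mixture of $g$-priors takes $\pi(\beta_0,\sigma)\propto1/\sigma$ and $\beta_e\,|\,\sigma,g\sim N(0,g\sigma^2\mathrm D_n^{-1})$, with a hyper-prior on $g>0$ that may depend on $n$. Averaging over the hyper-prior gives

$$B_n=E_g\left[(1+g)^{-d/2}\left\{\frac{1+Y_n}{1+Y_n/(1+g)}\right\}^{m/2}\right].\tag{3}$$

We set $B_n=0$ if $n\le k_1$ or if $\mathrm X_1$ is rank deficient. The symbol $P$ always refers to $M_0$, where we may take $\beta_0=0$ and $\sigma=1$. The prior predictive law at sample size $n$ under $M_1$ is denoted by $Q_n$.

Under $P$, for any full-rank design independent of the errors, $Y_n$ has density proportional to $y^{d/2-1}(1+y)^{-m/2}$. Under $Q_n$, given $g$, it is distributed as $1+g$ times such a variable. The integrand in (3) is the ratio of these two densities.

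For $\nu\ge3$ we work with the unbiased estimate of the signal-to-noise ratio,

$$\lambda_n=\frac{(\nu-2)Y_n-d}{m}.$$

Let $f_n$ and $q_n$ be its densities under $P$ and $Q_n$. At $\lambda_n=\ell$ the Bayes factor equals $B_n(\ell)=q_n(\ell)/f_n(\ell)$, which is continuous and strictly increasing in $\ell$. The *threshold* $\ell_n$ solves $B_n(\ell_n)=K$, with $\ell_n=\infty$ if there is no solution.

Write $G_n=g/m$. We use the following conditions on the hyper-prior.

**(A1)** There are a constant $A\ge1$, a positive variable $\bar G$, and variables $\zeta_n$ independent of $\bar G$ with these properties. The law of $G_n$ is at most $A$ times that of $\bar Ge^{\zeta_n}$, and
$$E\,e^{\sqrt\nu|\zeta_n|/A}\le2,\qquad E\log\{1+1/(d\bar G)\}\le A.$$

**(A2)** $G_n$ converges in distribution to a positive, finite variable $G$.

**(A3)** For some $\tau_1>1$ and $\tau_2>0$, $\ \sup_{\nu\ge4}E(G_n^{-\tau_1}+G_n^{\tau_2})<\infty$.

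All priors in Table 1 satisfy (A1), with $A$ depending only on $k_0$, and (A2). All except the hyper-$g/n$ prior satisfy (A3). See Appendix A.

**Table 1:** Default hyper-priors; $U$ is uniform on $(0,1)$. The PEP prior has the reference baseline, with power parameter and imaginary sample size equal to $n$.

| Prior | $g$ | $G$ |
|---|---|---|
| PEP | $n/t$, $\ t\sim\mathrm{Beta}(\nu/2,\nu/2)$ | $2$ |
| Unit information | $n$ | $1$ |
| Zellner–Siow | $n/\chi^2_1$ | $1/\chi^2_1$ |
| Intrinsic | $n/\{(k_1+1)t\}$, $\ t\sim\mathrm{Beta}(1/2,1/2)$ | $1/\{(k_1+1)t\}$ |
| Robust | $(n+1)/(k_1U^2)-1$ | $1/(k_1U^2)$ |
| Hyper-$g/n$ | $n(U^{-2}-1)$ | $U^{-2}-1$ |

We call the design *exchangeable* if the rows $(z_i,x_i)$ form an exchangeable sequence that is independent of the errors. Independent sampling from any distribution is a special case.

In Sections 3 and 4 we may assume that every $k_1$ rows are linearly independent. Indeed, adding small independent Gaussian vectors to the rows gives an exchangeable design with this property. Viewed as a function of the design and the errors, $B_n$ is lower semicontinuous in the design. Bounds that are uniform over designs therefore pass to the limit by Fatou's lemma.

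Finally, let $h_{0i}$ and $h_{1i}$ be the diagonal entries of $\mathrm P_0$ and $\mathrm P_1$, and put $\theta_{n,i}=(h_{1i}-h_{0i})/(1-h_{0i})$. Then

$$0\le\theta_{n,i}<1,\qquad \sum_{i\le n}(1-h_{0i})\theta_{n,i}=d,\qquad \sum_{i\le n}h_{0i}=k_0.\tag{4}$$

The difference $\mathrm D_n-\mathrm D_{n-1}$ is positive semidefinite of rank at most one, and $\det\mathrm D_{n-1}/\det\mathrm D_n=1-\theta_{n,n}$.

## 3 A Finite-Sample Bound under Exchangeable Covariates

We run time backwards and cut it into epochs, as Manole and Ramdas (2023) do for convex functionals. The new ingredient is that $\lambda_n$, although a ratio, is essentially a backward martingale. In this section $c$ and $C$ denote positive constants that depend only on $k_0$ and $A$.

### 3.1 A Backward Martingale

Let $\mathcal G_n$ be generated by the first $n$ rows without their order, the least squares estimate under $M_1$ at time $n$, the sum $S_n$, and all later rows and errors. These $\sigma$-fields decrease with $n$, and $\lambda_n$ is $\mathcal G_n$-measurable.

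Given the design, the joint law of the least squares estimate and $S_n$ does not depend on the order of the first $n$ rows. Hence, given $\mathcal G_n$, this order is uniform. Given also the order, $e=(\mathrm I-\mathrm P_1)\epsilon$ is uniform on the sphere of radius $\sqrt{S_n}$ in the $\nu$-dimensional residual space.

Put $u=(\mathrm P_1-\mathrm P_0)\epsilon$ and $t=e_n/\sqrt{S_n(1-h_{1n})}$. The case-deletion formulas are $S_{n-1}=S_n-e_n^2/(1-h_{1n})$ and $T_{n-1}=T_n-(u_n+e_n)^2/(1-h_{0n})$. They give

$$Y_{n-1}=\frac{1}{1-t^2}\left\{Y_n-\frac{u_n^2+2u_ne_n}{S_n(1-h_{0n})}+\theta_{n,n}t^2\right\}.$$

Here $t$ is symmetric and $t^2\sim\mathrm{Beta}(\frac12,\frac{\nu-1}2)$, so $E(1-t^2)^{-1}=(\nu-2)/(\nu-3)$ for $\nu\ge4$. Averaging over $t$ and then over the order, we obtain

$$(m-1)E(\lambda_{n-1}|\mathcal G_n)=m\lambda_n-\frac1n\sum_{i\le n}\frac{\xi_i}{1-h_{0i}},\qquad \xi_i=\frac{(\nu-2)u_i^2}{S_n}-(h_{1i}-h_{0i}),$$

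and $\sum_i\xi_i=m\lambda_n$. If $M_0$ is empty or contains only the intercept, then $1-h_{0i}=m/n$. In that case

$$E(\lambda_{n-1}|\mathcal G_n)=\lambda_n\tag{5}$$

exactly, whatever the distribution of the covariates.

For general $M_0$, write $1/(1-h_{0i})=1+h_{0i}/(1-h_{0i})$ and use $m(1-1/n)\ge m-1$. On $\{\lambda_n>0\}$ this gives

$$E(\lambda_{n-1}|\mathcal G_n)\ge\lambda_n-\Delta_n,\qquad \Delta_n=\frac{\nu-2}{n(m-1)S_n}\sum_{i\le n}\frac{h_{0i}u_i^2}{1-h_{0i}}.\tag{6}$$

The variable $\Delta_n$ is $\mathcal G_n$-measurable. Given the design and $Y_n$, the direction of $u$ is uniform in a $d$-dimensional space, so $u_i^2/S_n$ has mean $Y_n(h_{1i}-h_{0i})/d$. By (4), on $\{\lambda_n>0\}$,

$$E(\Delta_n|\lambda_n)\le\frac{k_0(m\lambda_n+d)}{n(m-1)d}\le\frac{2k_0}n\left(\lambda_n+\frac1m\right).\tag{7}$$

### 3.2 Crossing Probabilities

For $\nu\ge4$ and $\ell\ge0$ define

$$\mu_n(\ell)=E(\lambda_n;\lambda_n>\ell),\qquad v_n(\ell)=\frac{2(\ell+d/m)(\ell+1-2/m)}{\nu-2},\qquad H_n(\ell)=\int_0^\ell\frac{t\,dt}{v_n(t)}.$$

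The following facts are proved in Appendix B.

**(F1)** $\mu_n(\ell)=v_n(\ell)f_n(\ell)=\mu_n(0)e^{-H_n(\ell)}$.

**(F2)** $H_n'(\ell)/m$ is nondecreasing in $n$, and $\mu_n(0)$ is nonincreasing in $n$.

**(F3)** If $H_n(\ell)\ge1$, then $v_n(\ell)\le4\ell^2$ and $\ell\ge1/(2m)$.

**(F4)** $B_n(\ell)\le2e^{1+2H_n(\ell)}$.

Let $K\ge2e^7$ and suppose that $\ell_n<\infty$. By (F4), $\ell_n>0$ and $H_n(\ell_n)\ge3$. Let $\ell_n^{--}$, $\ell_n^-$ and $\ell_n^+$ be the points where $H_n$ equals $H_n(\ell_n)-2$, $H_n(\ell_n)-1$ and $H_n(\ell_n)+1$. Abbreviate $a=\ell_n^{--}$, $b=\ell_n^-$ and $r=\log(b/a)$.

As a function of $H_n(\ell)$, the quantity $\log\ell$ has the decreasing derivative $v_n(\ell)/\ell^2$. Beyond $a$, each unit step of $H_n$ therefore increases $\log\ell$ by at most $r$, and $r\le4$ by (F3). Since $v_n$ is increasing, $H_n(b)\ge b^2/\{2v_n(b)\}$, and so

$$r\ge\frac{v_n(b)}{b^2}\ge\frac1{2H_n(b)}\ge\frac1{4H_n(a)}.\tag{8}$$

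Fix a horizon $N$. By (6) and Jensen's inequality, the process

$$(\lambda_j-a)_++\sum_{j<i\le N}\Delta_i\mathbf 1\{\lambda_i>a\},\qquad n\le j\le N,$$

is a nonnegative backward submartingale. Doob's inequality, followed by $N\to\infty$, gives

$$(b-a)P(\lambda_j\ge b\text{ for some }j\ge n)\le E(\lambda_n-a)_++\sum_{j>n}E(\Delta_j;\lambda_j>a).$$

By (F1), the first term on the right is at most

$$\int_a^\infty\mu_n(t)\,\frac{dt}t\le r\mu_n(a)\sum_{i\ge0}e^{-i}\le2r\mu_n(a).$$

By (7) and (F3), the $j$th term of the sum is at most $6k_0\mu_j(a)/j$. By (F2), $\mu_j(a)\le\mu_n(a)e^{-(j-n)H_n(a)/m}$. The sum is therefore at most $6k_0\mu_n(a)/H_n(a)$, which is at most $24k_0r\mu_n(a)$ by (8).

Since $b-a\ge ar$, the crossing probability is at most $(2+24k_0)\mu_n(a)/a$. On the other hand,

$$P(\ell_n\le\lambda_n\le\ell_n^+)\ge\frac{\mu_n(\ell_n)-\mu_n(\ell_n^+)}{\ell_n^+}\ge\frac{(e^{-2}-e^{-3})\mu_n(a)}{e^{12}a}.$$

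On $[\ell_n,\ell_n^+]$ we have $f_n\le q_n/K$. Consequently,

$$P(\lambda_j\ge\ell_n^-\text{ for some }j\ge n)\le\frac CK\int_{\ell_n}^{\ell_n^+}q_n(\ell)\,d\ell.\tag{9}$$

Now let $\mathcal N$ be any set of sample sizes with $\nu\ge4$, and discard those with $\ell_n=\infty$. Let $n_1=\min\mathcal N$, and let $n_{i+1}$ be the first later element of $\mathcal N$ with $\ell_n<\ell_{n_i}^-$, if there is one.

A crossing at a time $n\in\mathcal N$ with $n_i\le n<n_{i+1}$ implies $\lambda_n\ge\ell_{n_i}^-$. Also $H'_{n_{i+1}}\ge H'_{n_i}$ by (F2), so $\ell^+_{n_{i+1}}<\ell_{n_i}$. The intervals $[\ell_{n_i},\ell_{n_i}^+]$ are thus disjoint. Summing (9) over $i$ yields

$$P(B_n\ge K\text{ for some }n\in\mathcal N)\le\frac CK\int_{\mathcal U}\sup_{n\in\mathcal N}q_n(\ell)\,d\ell,\qquad \mathcal U=\bigcup_{n\in\mathcal N}[\ell_n,e^4\ell_n].\tag{10}$$

### 3.3 The Envelope of the Predictive Densities

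The integral in (10) is a normalizing constant of the type introduced by Shtarkov (1987). We now bound it.

Let $s_n^2=1/d+1/\nu$. The logarithm of an $F_{d,\nu}$ variable has a log-concave density $p$ with mode zero. By Stirling's formula, $p(0)$ is of exact order $1/s_n$. Unimodality gives $p(t)\le1/|t|$, and log-concavity then gives

$$p(t)\le p(0)e^{1-|t|p(0)/e}\le(C/s_n)e^{-c|t|/s_n}.\tag{11}$$

By (A1) it suffices to treat $g=m\bar Ge^{\zeta_n}$. Condition on $\bar G$, and put

$$\bar\lambda_n=d\bar G+d/m,\qquad x_n(\ell)=(\ell+d/m)/\bar\lambda_n.$$

Given $g$, the density of $\lambda_n$ at $\ell$ is $p(t)/(\ell+d/m)$, where

$$t=\log x_n(\ell)+\log\frac\nu{\nu-2}-\log\frac{1+g}{1+m\bar G}.$$

The second term is at most $2s_n$, and the third is at most $|\zeta_n|$ in absolute value. Take $c\le1/A$ in (11) and average over $\zeta_n$. This gives

$$q_n(\ell\,|\,\bar G)\le\frac{C}{s_n\bar\lambda_n}\,\omega_{s_n}(x_n(\ell)),\qquad \omega_s(x)=\frac{e^{-c|\log x|/s}}x,\qquad\int_0^\infty\omega_s=\frac{2s}c.$$

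Both $s_n$ and $\bar\lambda_n$ decrease with $n$. Cut the sample sizes $n\ge n_0$ into blocks, starting a new block whenever $s_n\bar\lambda_n$ has halved. Consider a block with endpoints $n'\le n''\le\infty$.

For fixed $\ell$, the sequence $x_n(\ell)$ is monotone and stays on one side of $1$. The function $\omega_s$ is monotone on each side of $1$ and is increasing in $s$. So the supremum of $q_n(\ell\,|\,\bar G)$ over the block is at most

$$\frac{C}{s_{n'}\bar\lambda_{n'}}\left\{\omega_{s_{n'}}(x_{n'}(\ell))+\omega_{s_{n'}}(x_{n''}(\ell))\right\}.$$

The integral of this expression over $\ell>0$ is at most $C$.

With $\nu_0=n_0-k_1\ge4$, the number of blocks is at most

$$1+\tfrac12\log_2(1+d/\nu_0)+\log_2\{1+1/(d\bar G)\}.$$

Averaging over $\bar G$ gives

$$\int_0^\infty\sup_{n\ge n_0}q_n(\ell)\,d\ell\le C\log(2+d/\nu_0).\tag{12}$$

Each of the three sample sizes with $1\le\nu\le3$ contributes at most $1/K$, by Markov's inequality. The range $K<2e^7$ is absorbed by enlarging $C$. Combining (10) and (12), we have proved the following.

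**Theorem 1.** *Assume (A1). There is a constant $C$, depending only on $k_0$ and $A$, such that for every $d$, every exchangeable design, every $n_0>k_1$ and every $K>0$,*

$$P(B_n\ge K\text{ for some }n\ge n_0)\le\frac CK\log\left(2+\frac d{n_0-k_1}\right).$$

If monitoring starts at $n_0=k_0+2d$, the bound is free of $d$. This matters for variable selection. Take any finite or countable family of models containing $M_0$, with priors from Table 1, and let $M_0$ have prior probability $w_0$. Consider each model from the time when its own $\nu$ reaches its own $d$. By a union bound, the null probability that any of them ever attains posterior odds $K$ against $M_0$ is at most $C(1-w_0)/(w_0K)$. The number of covariates may exceed $n$.

## 4 Ville's Constant under Exchangeable Covariates

We next show that the constant tends to one as $K\to\infty$. The idea is to assemble, from the whole design sequence, one prior that dominates the relevant part of every $g$-prior and has total mass close to one.

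In this section (A1) and (A2) are in force, and $k_0$ and $d$ are fixed. Constants may depend on these and on the hyper-prior, but never on the design.

### 4.1 Location of the Thresholds

Put $L=\log K$ and $\ell_n^*=e^{2L/m}-1$. Under (A2), $G_n$ lies in a fixed compact subset of $(0,\infty)$ with probability at least $1/2$. Hence (3) gives

$$c\,m^{-d/2}e^{-CY_n}(1+Y_n)^{m/2}\le B_n\le(1+Y_n)^{m/2}.\tag{13}$$

For $\nu\ge4$ and large $K$, it follows that

$$\ell_n\ge c\,\ell_n^*,\qquad\text{and}\qquad \ell_n\le C(L+\log m)/m\ \text{ whenever this bound is at most }1.\tag{14}$$

For small $\delta>0$, let $\mathcal C=\{n:\delta\le\ell_n^*\le1/\delta\}$. This is an interval of sample sizes of order $L$. By (14), the thresholds before $\mathcal C$ are at least $c/\delta$, and those after $\mathcal C$ are at most $C\delta$ for large $K$. The same holds for the level $\varepsilon K$, with $\varepsilon\in(0,1)$ fixed.

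By (10) and (12), we can therefore choose $\delta$, depending on $\varepsilon$, so that for large $K$,

$$P(B_n\ge\varepsilon K\text{ for some }n\notin\mathcal C)\le\varepsilon/K.\tag{15}$$

Here the terms with $\nu\le3$ are $o(1/K)$, because $P(B_n\ge K)\le Q_n(B_n\ge K)/K$. Constants may now depend on $\delta$ as well.

Let $q$ be the density of $G\chi_d^2$, which is positive and smooth on $(0,\infty)$. Uniformly on compact subsets of $(0,\infty)$, we have $q_n\to q$ (Appendix B) and $\log f_n(\ell)=-(m/2)\log(1+\ell)+O(\log m)$. Thus $\log B_n(\ell)=(m/2)\log(1+\ell)+O(\log m)$. Uniformly over $n\in\mathcal C$, the threshold for any fixed multiple of $K$ is therefore

$$(1+o(1))\,\ell_n^*.\tag{16}$$

### 4.2 One Prior for All Sample Sizes

Condition on the whole design and write $\gamma=\beta_e/\sigma$. The law of the direction of $(\mathrm I-\mathrm P_0)y$ depends on the parameters only through $\gamma$. Let $\Lambda_n(\gamma)$ be its density with respect to the null law.

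The direction at time $n$ determines all earlier directions. Hence $\Lambda_n(\gamma)$ is a martingale of mean one under $P$. Moreover, $B_n=\int\Lambda_n(\gamma)\pi_n(\gamma)\,d\gamma$, where

$$\pi_n(\gamma)=\det(\mathrm D_n/m)^{1/2}\,\psi_n(\kappa_n),\qquad \kappa_n=\frac{\gamma^T\mathrm D_n\gamma}m,\qquad \psi_n(\kappa)=E\,\frac{e^{-\kappa/(2G_n)}}{(2\pi G_n)^{d/2}}.$$

By (A2), $\psi_n$ converges locally uniformly on $(0,\infty)$ to a positive smooth function. Under $\pi_n$, the variable $\kappa_n$ is distributed as $G_n\chi^2_d$, and its density converges locally uniformly to $q$.

Fix a small $\eta>0$, and define

$$\phi_n(\gamma)=\log(\kappa_n/\ell_n^*),\qquad \mathcal S_n=\{\gamma:|\phi_n(\gamma)|\le\eta\}.$$

Split $B_n=B_n^{\rm in}+B_n^{\rm out}$ according to whether $\gamma\in\mathcal S_n$. Both parts are mixtures of noncentral $F$ likelihood ratios, so both are increasing functions of $\lambda_n$.

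Let $n\in\mathcal C$ and $\ell=(1+o(1))\ell_n^*$. Near $\ell$ we have $|(\log f_n)'|=O(m)$. Monotonicity of $B_n^{\rm out}$ then gives

$$f_n(\ell)B_n^{\rm out}(\ell)\le Cm\,Q_n(\gamma\notin\mathcal S_n,\ \ell\le\lambda_n\le\ell+1/m).$$

Given $\gamma$, the variable $Y_n$ is a noncentral $\chi^2_d$ variable with noncentrality $m\kappa_n$, divided by an independent $\chi^2_\nu$. By chi-squared concentration, the last probability is at most $e^{-c_\eta m}$, for some $c_\eta>0$. Since $f_n(\ell)B_n(\ell)=q_n(\ell)$ is bounded below, $B_n^{\rm in}(\ell)=(1-o(1))B_n(\ell)$.

Now define

$$\bar\pi(\gamma)=\max_{n\in\mathcal C}\ \pi_n(\gamma)\mathbf 1\{\gamma\in\mathcal S_n\},\qquad W_n=\int\Lambda_n(\gamma)\bar\pi(\gamma)\,d\gamma.$$

Given the design, $W_n$ is a nonnegative martingale with mean $\int\bar\pi$, and $W_n\ge B_n^{\rm in}$ for $n\in\mathcal C$. Fix $w\in(0,1]$. By (16) and the monotonicity of $B_n^{\rm in}$,

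$$W_n\ge(1-o(1))\min(B_n,K/w)\qquad\text{whenever }n\in\mathcal C\text{ and }B_n\ge\varepsilon K.\tag{17}$$

### 4.3 The Mass of the Dominating Prior

The sequence $m\ell_n^*$ is decreasing. On $\mathcal C$, the derivative of $\log(m\ell_n^*)$ with respect to $\log m$ is bounded away from zero and infinity. Since $\mathrm D_n$ increases, so does

$$\phi_n(\gamma)=\log(\gamma^T\mathrm D_n\gamma)-\log(m\ell_n^*).$$

For each $\gamma$, the times $n\in\mathcal C$ with $\gamma\in\mathcal S_n$ thus form an interval. On this interval $m$ and $\kappa_n$ vary by factors $1+O(\eta)$, and $\det\mathrm D_n$ increases. So $\bar\pi(\gamma)$ is at most $1+O(\eta)+o(1)$ times the value of $\pi_n(\gamma)$ at the last time in the interval. Integrating gives

$$\int\bar\pi\le(1+O(\eta)+o(1))\sum_{n\in\mathcal C}\pi_n\{|\phi_n|\le\eta,\ \phi_{n+1}>\eta\}+O(\eta).\tag{18}$$

The final term accounts for the last element of $\mathcal C$.

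Write $\theta=\theta_{n+1,n+1}$. The rank-one update of $\mathrm D_n$ gives

$$\phi_{n+1}-\phi_n=\log\left(1+\frac{\theta V}{1-\theta}\right)+\rho_n,\qquad \rho_n=\log\frac{\ell_n^*}{\ell_{n+1}^*}-\log\left(1+\frac1m\right)>0.$$

Under $\pi_n$, the variable $V$ is a squared coordinate of a uniform unit vector in $\mathbb R^d$. It has mean $1/d$ and is independent of $\phi_n$. The $n$th term of the sum in (18) is therefore at most

$$(1+O(\eta)+o(1))\ \ell_n^*q(\ell_n^*)\left[\rho_n+\min\left\{2\eta,\frac\theta{d(1-\theta)}\right\}\right].$$

We now average over the design. By exchangeability, $\theta$ has the law of $\theta_{n+1,i}$ with $i$ uniform. By (4),

$$E(\theta;\theta\le\sqrt\eta)\le\frac{d+k_0\sqrt\eta}{n+1},\qquad P(\theta>\sqrt\eta)\le\frac{k_1}{(n+1)\sqrt\eta}.$$

The expected minimum is thus at most $(1+O(\sqrt\eta))/m$. Hence the expected bracket is at most $(1+O(\sqrt\eta)+o(1))\log(\ell_n^*/\ell_{n+1}^*)$. The sum in (18) is then bounded by a Riemann sum for $\int_\delta^{1/\delta}q\le1$, and

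$$E\int\bar\pi\le1+O(\sqrt\eta)+o(1).\tag{19}$$

Finally, take models $M_1,\dots,M_J$ that contain $M_0$, with Bayes factors $B_{j,n}$ and positive weights $w_j$ summing to one. Use the same $\delta$ for all of them. Their martingales $W_{j,n}$ share one filtration, because it depends only on $M_0$.

Outside the $J$ events in (15), the inequality $\sum_jw_jB_{j,n}\ge K$ forces $n\in\mathcal C$. By (17) with $w=w_j$, it then forces

$$\sum_jw_jW_{j,n}\ge(1-o(1))(1-\varepsilon)K.$$

Apply Ville's inequality given the design, and then (19). The crossing probability, multiplied by $K$, is at most

$$J\varepsilon+\frac{1+O(\sqrt\eta)}{1-\varepsilon}+o(1).$$

Letting $K\to\infty$, then $\eta\to0$, and then $\varepsilon\to0$, we obtain the following.

**Theorem 2.** *Let $M_1,\dots,M_J$ contain $M_0$ and have hyper-priors satisfying (A1) and (A2). Let $w_1,\dots,w_J$ be positive weights with sum one. Then*

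$$\limsup_{K\to\infty}\ K\sup P\Big(\sum_jw_jB_{j,n}\ge K\text{ for some }n\Big)\le1,$$

*where the supremum is over all exchangeable designs.*

For $J=1$ this is (2) up to a factor $1+o(1)$. In variable selection, suppose that $M_0$ is true and has prior probability $w_0$. Its posterior probability ever falls to $\alpha$ with probability at most $(1+o(1))\,\alpha(1-w_0)/w_0$, as $\alpha\to0$.

## 5 Fixed and Adaptive Designs

Exchangeability entered only through the average size of the leverages. We now remove it. The conventions on constants are those of Section 4.

### 5.1 An Upper Bound for Fixed Designs

Let $\alpha_n=P(B_n\ge K)$, computed for any full-rank design. For every fixed design, the crossing probability is at most $\sum_n\alpha_n$. Assume (A2), (A3) and $d\ge3$. By (F1),

$$K\alpha_n\le K\mu_n(\ell_n)/\ell_n=v_n(\ell_n)q_n(\ell_n)/\ell_n.\tag{20}$$

For $n\in\mathcal C$, the derivative $H_n'$ is of order $m$ near $\ell_n$. Hence $\mu_n(\ell_n+m^{-1/2})/\mu_n(\ell_n)\to0$, and (20) is asymptotically an equality. Using (16), we find

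$$K\alpha_n=(1+o(1))\frac{2(1+\ell_n^*)q(\ell_n^*)}m=(1+o(1))\frac{2q(\ell_n^*)}{\log(1+\ell_n^*)}(\ell_n^*-\ell_{n+1}^*).$$

Therefore

$$K\sum_{n\in\mathcal C}\alpha_n\ \longrightarrow\ \int_\delta^{1/\delta}\frac{2q(\ell)}{\log(1+\ell)}\,d\ell.\tag{21}$$

We may assume that $\tau_1\le3/2$ and $\tau_2\le1$ in (A3). Appendix B shows that

$$(\ell+d/m)q_n(\ell)\le C\min\{(\ell+d/m)^{\tau_1},(\ell+d/m)^{-\tau_2}\}.\tag{22}$$

By (14), $d/m\le C\ell_n$. So (20) and (22) give

$$K\alpha_n\le(C/m)\min(\ell_n^{\tau_1-1},\ell_n^{-\tau_2}).$$

We apply (14) once more. The sample sizes before $\mathcal C$ contribute at most $C\sum e^{-2\tau_2L/m}/m=O(\delta^{\tau_2/2})$. Those after $\mathcal C$ contribute at most

$$C\sum_{m>2L/\delta}\frac1m\left(\frac{L+\log m}m\right)^{\tau_1-1}=O(\delta^{\tau_1-1})+o(1).$$

These constants do not depend on $\delta$. The terms with $\nu\le3$ are again $o(1)$. Letting $\delta\to0$ shows that $K\sum_n\alpha_n$ converges to

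$$\Gamma=E\,\frac2{\log(1+G\chi_d^2)}.\tag{23}$$

### 5.2 A Least Favourable Design

Take any rows $z_i$ of which the first $k_0$ are linearly independent. Let $x_i$ be $N_i$ times the coordinate vector whose index is congruent to $i$ modulo $d$.

Let $\mathrm P_1^\infty$ project on the span of $\mathrm X_0$ and the indicators of the last $d$ observations. Choosing the $N_i$ successively large enough, we can make $\|\mathrm P_1-\mathrm P_1^\infty\|$ smaller than any prescribed positive sequence. Over a finite horizon, crossing probabilities can thus be made arbitrarily close to those for $\mathrm P_1^\infty$.

For $\mathrm P_1^\infty$ we have $S_n=T_{n-d}$. The increments of $T_n$ are independent $\chi^2_1$ variables, so the variables $Z_n=\log(T_n/T_{n-1})$ are independent. Moreover,

$$\log(1+Y_n)=Z_{n-d+1}+\dots+Z_n.$$

The events $E_n=\{B_n\ge K\}$ are therefore independent at lags of at least $d$.

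Let $d\ge3$, $n\in\mathcal C$ and $1\le j<d$, and condition on $E_n$. Then $Y_n-\ell_n^*\to0$ in probability, by the decay of $\mu_n$ noted after (20). The new terms $Z_{n+1},\dots,Z_{n+j}$ also tend to zero in probability.

The first term to be dropped is $Z_{n-d+1}=\log(1+VY_n)$, where $V\sim\mathrm{Beta}(\frac12,\frac{d-1}2)$ is independent of $Y_n$. This term stays away from zero in probability, whereas the threshold moves by only $o(1)$. Hence $P(E_{n+j}|E_n)\to0$ uniformly, and Bonferroni's inequality gives

$$P\Big(\bigcup_{n\in\mathcal C}E_n\Big)\ge(1-o(1))\sum_{n\in\mathcal C}\alpha_n-\Big(\sum_{n\in\mathcal C}\alpha_n\Big)^2.$$

By (21), this matches the upper bound of Section 5.1 as $\delta\to0$.

For general $d$, choose one design with $\|\mathrm P_1-\mathrm P_1^\infty\|\le2^{-n}$, and put $\chi_n=T_n-T_{n-d}$. Almost surely, $T_n/m=1+O(m^{-1/3})$ and $\chi_n=O(\log m)$, so that

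$$mY_n=\chi_n+o(1).\tag{24}$$

By (13), $\log B_n\ge\chi_n/2-(d/2)\log m-C$ for all large $n$. Along multiples of $d$, the $\chi_n$ are independent $\chi^2_d$ variables.

If $d\le2$, then $\sum_mP(\chi_d^2\ge d\log m+x)=\infty$ for every $x$. The second Borel–Cantelli lemma gives $\limsup B_n=\infty$ almost surely. We summarize these results.

**Theorem 3.** *Assume (A2).*

*(a) If $d\ge3$ and (A3) holds, then*
$$\lim_{K\to\infty}K\sup P(B_n\ge K\text{ for some }n)=E\,\frac2{\log(1+G\chi^2_d)}<\infty,$$
*where the supremum is over all fixed designs.*

*(b) If $d\le2$, there is a fixed design for which $\limsup B_n=\infty$ almost surely under $M_0$.*

The constant $\Gamma$ is the prior mean of the reciprocal of the information per observation, $\frac12\log(1+G\chi_d^2)$. Such reciprocals are familiar from the renewal theory of sequential tests (Lai and Siegmund, 1977). The critical dimension is three because $E(1/\chi_d^2)$ is finite exactly when $d\ge3$.

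### 5.3 Adaptive Designs

Let $d\ge2$, and allow $x_n$ to depend on past responses. Chen et al. (2026) showed that self-normalized sums can then grow linearly. The following construction applies the same idea to Bayes factors.

Fix the rows $z_i$ as in Section 5.2, and start from $k_1+1$ rows of full rank. From the first $n-1$ observations, compute the least squares prediction $\hat x_n$ of $x_n$ from $z_n$, and the estimate $\hat\beta_e$. Choose $u\ne0$ orthogonal to $\hat\beta_e$, and set $x_n=\hat x_n+tu$.

The two models then make the same prediction of $y_n$. Let $r$ be their common prediction error, and let $h=z_n^T(\mathrm X_0^T\mathrm X_0)^{-1}z_n$ be computed from the first $n-1$ rows. Then

$$T_n-T_{n-1}=\frac{r^2}{1+h},\qquad S_n-S_{n-1}=\frac{r^2}{1+h+t^2u^T\mathrm D_{n-1}^{-1}u}.$$

Choose $t$ so that the second denominator is twice the first. Since $T_n\to\infty$, we get $Y_n\to1$ almost surely. Together with (13), this proves the following.

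**Theorem 4.** *Assume (A2) and $d\ge2$. There is a rule for choosing $x_n$ from past observations under which $n^{-1}\log B_n\to\frac12\log2$ almost surely under $M_0$.*

## 6 Comparison of the Priors

Since $\log(1+x)\ge2x/(2+x)$, we have

$$\Gamma\le1+\frac{2E(1/G)}{d-2}.$$

This gives the explicit bounds in Table 2. The constant $\Gamma$ decreases with $G$, so the PEP prior is safer than the unit-information prior. Its constant is at most $2$ in every dimension $d\ge3$.

The hyper-$g/n$ prior fails for the design in (24) in every dimension. It gives mass at least $c\log m/m$ to the interval $\log m\le g\le2\log m$. Restricting (3) to this interval and using (24), we get, for all large $n$,

$$\log B_n\ge\chi_n/2-\log m-(d/2-1)\log\log m-C.$$

For each $x$, the probability $P\{\chi_d^2\ge2\log m+(d-2)\log\log m+x\}$ is of order $1/m$. So $\limsup B_n=\infty$ almost surely.

The hyper-$g$ prior, whose mixing distribution does not depend on $n$, fails even for independent, identically distributed rows of eventually full rank. For every $x$,

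$$P(\limsup mY_n\ge x)\ge P(\chi_d^2\ge x)>0.$$

By the Hewitt–Savage law, this probability is one. By (3) and Fatou's lemma, almost surely,

$$\limsup B_n\ge E_g\big[(1+g)^{-d/2}e^{xg/(2+2g)}\big].$$

The right side tends to infinity with $x$.

**Table 2:** Upper bounds on the limit superior, as $K\to\infty$, of $K$ times the worst-case crossing probability. "Fails" means that $\limsup B_n=\infty$ almost surely for some design in the class.

| Prior | Exchangeable | Fixed, $d\ge3$ | Fixed, $d\le2$ | Adaptive |
|---|---|---|---|---|
| PEP | $1$ | $1+\frac1{d-2}$ | fails | fails |
| Unit information | $1$ | $1+\frac2{d-2}$ | fails | fails |
| Zellner–Siow | $1$ | $1+\frac2{d-2}$ | fails | fails |
| Intrinsic | $1$ | $1+\frac{k_1+1}{d-2}$ | fails | fails |
| Robust | $1$ | $1+\frac{2k_1}{3(d-2)}$ | fails | fails |
| Hyper-$g/n$ | $1$ | fails | fails | fails |
| Hyper-$g$ | fails | fails | fails | fails |

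## 7 Discussion

When observations are sampled from a population, the default Bayes factors of Table 1 keep the error guarantee of a Bayes factor with a fixed prior, up to a factor that tends to one at large thresholds. This requires nothing of the covariate distribution. When the experimenter controls the design, the guarantee depends on the dimension, and under adaptive choice it disappears. The designs that cause failure give large leverage to every new observation. In such settings one should freeze the prior after an initial full-rank sample, which restores (2) exactly.

Our results have two limitations. The constant in Theorem 1 has not been optimized and is too large for numerical use, and the constant one is obtained only as $K\to\infty$. We do not know whether (2) holds exactly, for every $K$ and every exchangeable design, for the priors of Table 1. We have also assumed normal errors throughout. Extensions to generalized linear models, where PEP priors and mixtures of $g$-priors are also used, remain open.

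## Appendix A: Conditions on the Hyper-Priors

Condition (A2) is read from Table 1. For (A1), note that $\sqrt\nu\log\{(n+1)/m\}\le k_0+1$.

For the unit-information, Zellner–Siow, intrinsic and hyper-$g/n$ priors, take $\bar G=G$ and $\zeta_n=\log(n/m)$.

For the PEP prior, take $\bar G=2$ and $\zeta_n=\log(n/m)-\log(2t)$. Since $1/(2t)=(1+F)/2$ with $F\sim F_{\nu,\nu}$, we have $|\log(2t)|\le|\log F|$. The required exponential moment follows from (11).

For the robust prior, put $b=(n+1)/k_1$. Its density is $\frac12b^{1/2}(1+g)^{-3/2}$ on $1+g>b$, where $b+g\le2(1+g)$. It is therefore at most $2^{3/2}$ times the density of $b(U^{-2}-1)$. Take $\bar G=(U^{-2}-1)/k_1$ and $\zeta_n=\log\{(n+1)/m\}$.

In every case, $E\log\{1+1/(d\bar G)\}$ is bounded in terms of $k_0$ alone, because $d/(k_1+1)\ge1/(k_0+2)$.

For the first five priors, (A3) holds with $\tau_1=3/2$ and $\tau_2=1/4$. Here $G_n$ is bounded below, except for the Zellner–Siow prior, where $1/G_n\le\chi_1^2$.

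## Appendix B: Properties of the Null and Predictive Densities

Let $p_Y$ be the null density of $Y_n$, and let $y=(m\ell+d)/(\nu-2)$.

*Proof of (F1).* Differentiation gives $\{y(1+y)p_Y(y)\}'=-(m\ell/2)\,p_Y(y)$. Integrating from $y$ to infinity yields

$$\mu_n(\ell)=\frac2m\,y(1+y)p_Y(y)=v_n(\ell)f_n(\ell).$$

Therefore $\mu_n'(\ell)=-\ell f_n(\ell)=-\ell\mu_n(\ell)/v_n(\ell)$.

*Proof of (F2).* We have

$$\frac{H_n'(\ell)}m=\frac{\ell}{2(\ell+d/m)}\cdot\frac{m-d-2}{m(\ell+1)-2},$$

and both factors are nondecreasing in $m$. The law of $\lambda_n$ depends only on $d$ and $\nu$. We may therefore apply (5) with $k_0=0$. Jensen's inequality then shows that $\mu_n(0)=E(\lambda_n)_+$ is nonincreasing.

*Proof of (F3).* Put

$$R(t)=\frac{t^2}{v_n(t)}=\frac{\nu-2}2\cdot\frac t{t+d/m}\cdot\frac t{t+1-2/m}.$$

If $R(\ell)<1/4$, then one of the last two factors is below $1/2$ at $t=\ell$. For $t\le\ell$, that factor is at most $2t/\ell$ times its value at $\ell$, and the other factor is increasing. Hence

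$$H_n(\ell)=\int_0^\ell R(t)\,\frac{dt}t\le2R(\ell)<1.$$

So $H_n(\ell)\ge1$ implies $v_n(\ell)\le4\ell^2$. The second claim follows from $v_n\ge1/m^2$.

*Proof of (F4).* Put $\tilde p(y)=yp_Y(y)$, which is largest at $y=d/\nu$. The integrand in (3) equals $\tilde p(y/(1+g))/\tilde p(y)$. The function $(1+y)\tilde p(y)$ is largest at $\ell=0$, and it is proportional to $e^{-H_n(\ell)}$ for $\ell\ge0$. Hence

$$B_n(\ell)\le e^{H_n(\ell)}\frac{1+y}{1+d/\nu}\le2(1+\ell)e^{H_n(\ell)}.$$

Finally, $v_n(t)\le(1+t)^2$ gives $H_n(\ell)\ge\log(1+\ell)-1$.

*Convergence of $q_n$ and proof of (22).* Fix $d$. Under $Q_n$,

$$\lambda_n+d/m=(G_n+1/m)\,\tilde Y,$$

where $\tilde Y$ is independent of $G_n$ and has the null law of $(\nu-2)Y_n$. For $\nu\ge4$, the density of $\log\tilde Y$ at $\log w$ is at most

$$Cw^{d/2}\{1+w/(\nu-2)\}^{-m/2}\le C\min(w^{d/2},w^{-1}).$$

This density converges uniformly to that of $\log\chi^2_d$, which is bounded and uniformly continuous. Convolving with the law of $\log(G_n+1/m)$ and using (A2) gives $q_n\to q$ locally uniformly on $(0,\infty)$.

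For $d\ge3$, the same bound is at most $C\min(w^{\tau_1},w^{-\tau_2})$. Set $w=(\ell+d/m)/(G_n+1/m)$ and take expectations. Condition (A3) then gives (22).
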